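\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\sC}{\mathsf{C}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\fg}{\mathsf{mod}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rad}{rad}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Proposition}[Lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Example}[Lemma]{Example}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Auslander-Reiten triangles in arbitrary subcategories]
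{Auslander-Reiten triangles in arbitrary additive subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X \to Y \to C \to \Sigma X$ be an Auslander-Reiten triangle in a
triangulated category $\sT$, with $C$ in a subcategory $\sC$.  When
$\sT$ is $\Hom$-finite and $\sC$ is closed under extensions,
J\o rgensen characterized the existence of an Auslander-Reiten triangle
in $\sC$ ending in $C$ by the existence of a $\sC$-cover of $X$.

We give a necessary and sufficient condition for every additive
subcategory closed under summands, in every triangulated category.
Closure under extensions is not needed; instead, the approximations of
$X$ are compared with those of $Y$.  In particular, if $\sC$ is
Krull-Schmidt and there are $\sC$-covers $X_{\sC} \to X$ and
$Y_{\sC} \to Y$, then an Auslander-Reiten triangle in $\sC$ ends in $C$
if and only if $X_{\sC} \to Y_{\sC} \to C$ is part of a distinguished
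triangle.

As an application, we determine the Auslander-Reiten sequences in any
quotient closed additive subcategory of the finite dimensional modules
over a finite dimensional algebra.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The Auslander-Reiten sequences of \cite{AR3} were carried over to
subcategories by Auslander and Smal\o\ \cite{AS}, and to triangulated
categories by Happel \cite{Happel}.  J\o rgensen \cite{J} combined the
two theories.  He worked in a skeletally small triangulated category
$\sT$ with split idempotents and finite dimensional $\Hom$ spaces over a
field, and with a subcategory $\sC$ closed under extensions and direct
summands.  Suppose that $C$ is in $\sC$, that $\Hom(C,\Sigma A') \neq 0$
for some $A'$ in $\sC$, and that
\[
  X \xrightarrow{\;x\;} Y \longrightarrow C \longrightarrow \Sigma X
\]
is an Auslander-Reiten triangle in $\sT$.  By \cite[thm.\ 3.1]{J}, an
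Auslander-Reiten triangle $A \to B \to C \to \Sigma A$ exists in $\sC$
precisely when $X$ has a $\sC$-cover $A \to X$.

This result has a precursor for modules in the work of Kleiner
\cite{Kleiner}; see also \cite{KP} for the computation of relative
Auslander-Reiten sequences from approximations.  Versions for module
categories and exact categories were later proved by Ng \cite{Ng} and by
Liu, Ng, and Paquette \cite{LNP}.  Iyama, Nakaoka, and Palu
\cite[sec.\ 5]{INP} used covers to construct almost split extensions in
subcategories of extriangulated categories.  Liu and Niu \cite{LN} gave
existence criteria which do not assume $\Ext$-finiteness, and Fedele
\cite{Fedele} treated $\Ext$-projective end terms.

These existence criteria are for subcategories closed under extensions.
The definition of an Auslander-Reiten triangle in $\sC$ does not require
this property, and natural subcategories lack it: think of the modules
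over a factor algebra, or of the modules generated by a given module.
Without closure under extensions, both implications of J\o rgensen's
theorem fail.  It can even happen that $\sC$ has an Auslander-Reiten
triangle ending in $C$ while $X$ has no $\sC$-precover at all.

This paper removes closure under extensions from the theory, along with
the finiteness assumptions on $\sT$.  The new feature is that the middle
term $Y$ must be approximated too: \emph{the object $A$ is the summand of
the cover of $X$ which is lost in the cover of $Y$}.

To make sense of this when covers need not exist, call $A \to X$ a
partial $\sC$-cover if it factors through no morphism $A \to A'$ of $\sC$
other than a section.  If $X$ has a cover, the partial covers are just
its restrictions to direct summands.  Call $C$ strongly non-projective
if each non-retraction $C' \to C$ in $\sC$ is annihilated by a non-zero
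morphism $C \to \Sigma A'$ with $A'$ in $\sC$.  For $\sC$ closed under
extensions, this is equivalent to J\o rgensen's assumption on $C$.

The main result, Theorem \ref{thm:main}, applies to any additive
subcategory $\sC$, closed under summands, of any triangulated category.
For $A$ with local endomorphism ring, it says that there is an
Auslander-Reiten triangle
\[
  A \longrightarrow B \longrightarrow C \longrightarrow \Sigma A
\]
in $\sC$ if and only if $C$ is strongly non-projective and there is a
partial $\sC$-cover $\alpha : A \to X$ for which $x\alpha : A \to Y$ is
not a partial $\sC$-cover.

Two consequences give criteria purely in terms of approximations.  By
Theorem \ref{thm:covers}, if $\sC$ is Krull-Schmidt and $X$ and $Y$ have
covers $X_{\sC}$ and $Y_{\sC}$, then the Auslander-Reiten triangle in
$\sC$ exists if and only if the induced morphisms
\[
  X_{\sC} \longrightarrow Y_{\sC} \longrightarrow C
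\]
are part of a distinguished triangle.  That triangle is then the
Auslander-Reiten triangle plus a trivial summand.  Corollary
\ref{cor:envelopes} replaces strong non-projectivity by a condition on
envelopes.  J\o rgensen's theorem is recovered, under weaker finiteness
assumptions, in Corollary \ref{cor:extension_closed}.

Notation and definitions occupy the rest of this section.  Section
\ref{sec:lemmas} contains preparatory results, and Section
\ref{sec:main} the main theorem and its consequences.  Section
\ref{sec:modules} turns to finite dimensional algebras, and gives the
examples mentioned above.

\begin{Setup}
\label{set:blanket}
Let $\sT$ be a triangulated category with suspension $\Sigma$.  Let
$\sC \subseteq \sE$ be full subcategories closed under isomorphisms,
finite direct sums, and direct summands.  Assume that $\sE$ is closed
under extensions.  This is \emph{not} assumed of $\sC$.
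\end{Setup}

The category $\sE$ is where the given Auslander-Reiten triangle lives.
The principal case is $\sE = \sT$.  Allowing other $\sE$ makes the
results apply to module categories, viewed inside their derived
categories.

\begin{Definition}[{\cite[def.\ 1.3]{J}}]
\label{def:AR}
An \emph{Auslander-Reiten triangle in $\sC$} is a distinguished triangle
\[
  A \xrightarrow{\;a\;} B \xrightarrow{\;b\;} C
  \xrightarrow{\;\delta\;} \Sigma A
\]
with $A$, $B$, $C$ in $\sC$ and $\delta \neq 0$, such that every
non-section $A \to A'$ in $\sC$ factors through $a$, and every
non-retraction $C' \to C$ in $\sC$ factors through $b$.  The same
definition applies to $\sE$.
\end{Definition}

\begin{Definition}
\label{def:covers}
Let $\alpha : A \to M$ be a morphism in $\sT$ with $A$ in $\sC$.  It is a
\emph{$\sC$-precover} if every morphism from an object of $\sC$ to $M$
factors through it.  It is a \emph{$\sC$-cover} if, in addition,
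$\alpha e = \alpha$ implies that $e$ is an automorphism.

We call $\alpha$ a \emph{partial $\sC$-cover} if in every factorization
\[
  A \xrightarrow{\;u\;} A' \longrightarrow M
\]
of $\alpha$ with $A'$ in $\sC$, the morphism $u$ is a section.

\emph{Envelopes} and \emph{partial envelopes} are defined dually.
\end{Definition}

\begin{Definition}
\label{def:snp}
An object $C$ of $\sC$ is \emph{strongly non-projective in $\sC$} if, for
each non-retraction $c : C' \to C$ in $\sC$, there are an $A'$ in $\sC$
and a non-zero $s : C \to \Sigma A'$ with $sc = 0$.  The dual notion is
\emph{strongly non-injective}.
\end{Definition}

\section{Lemmas}
\label{sec:lemmas}

The first lemma is standard.  The proof is included to make it clear
that no finiteness is used.

\begin{Lemma}
\label{lem:AR}
Let $X \xrightarrow{x} Y \xrightarrow{y} C \xrightarrow{d} \Sigma X$ be
an Auslander-Reiten triangle in $\sE$, and let $E$ be in $\sE$.
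\begin{enumerate}
  \item A morphism $c : E \to C$ is a retraction if and only if
  $dc \neq 0$, and $u : X \to E$ is a section if and only if
  $\Sigma(u)d \neq 0$.  The rings $\End(X)$ and $\End(C)$ are local.
  These statements also hold with $\sC$ in place of $\sE$.

  \item If $s : C \to \Sigma E$ is non-zero, then $\Sigma(f)s = d$ for
  some $f : E \to X$.

  \item If $\sE = \sT$ and $f : E \to X$ is non-zero, then
  $ft = \Sigma^{-1}(d)$ for some $t : \Sigma^{-1}C \to E$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i).  The first sentence restates Definition \ref{def:AR}.  It shows that
the non-retractions in $\End(C)$ are closed under addition, as are the
non-sections in $\End(X)$.  So these rings are local by
\cite[prop.\ 15.15]{AF}.

(ii).  Form a distinguished triangle
$E \to D \xrightarrow{q} C \xrightarrow{s} \Sigma E$.  Then $D$ is in
$\sE$ and $q$ is not a retraction.  Hence $dq = 0$, so $d$ factors
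through $s$.

(iii).  Form a distinguished triangle
$E \xrightarrow{f} X \xrightarrow{u} W \to \Sigma E$.  Then $u$ is not a
section.  Hence $u\Sigma^{-1}(d) = 0$, so $\Sigma^{-1}(d)$ factors
through $f$.
\end{proof}

The next two lemmas relate partial covers to covers.

\begin{Lemma}
\label{lem:summand}
Let $\mu : M_{\sC} \to M$ be a $\sC$-cover and $j : A \to M_{\sC}$ a
morphism in $\sC$.  Then $\mu j$ is a partial $\sC$-cover if and only if
$j$ is a section.
\end{Lemma}

\begin{proof}
``Only if'' holds by definition.  Conversely, let $rj = \id_A$, and
suppose $\mu j = fu$ with $u : A \to A'$ in $\sC$.  Write $f = \mu f'$
and put
\[
  e = \id + (f'u - j)r.
\]
Then $\mu e = \mu$, so $e$ is an automorphism.  Hence $f'u = ej$ is a
section, and so is $u$.
\end{proof}

If $\sC$ is skeletally small, then every object has a cover in a
completion of $\sC$.  For $M$ in $\sT$, write $H_M$ for the restriction
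of $\Hom(-,M)$ to $\sC$.  This is an object of the Grothendieck category
of contravariant additive functors from $\sC$ to abelian groups.  The
flat functors are the filtered colimits of functors $H_A$ with $A$ in
$\sC$.  By \cite[thm.\ 3.2]{ElBashir}, a class in a Grothendieck category
provides covers if it is closed under coproducts and filtered colimits,
and all its objects are filtered colimits of objects from one subset of
the class.  So $H_M$ has a flat cover $\pi : F_M \to H_M$.  We use the
basic properties of purity, for which see \cite{Prest}.

\begin{Lemma}
\label{lem:flat}
Suppose that $\sC$ is skeletally small.  Let $\alpha : A \to M$ be a
morphism with $A$ in $\sC$, and let $j : H_A \to F_M$ satisfy
$\pi j = H_{\alpha}$.  Then $\alpha$ is a partial $\sC$-cover if and only
if $j$ is a pure monomorphism.
\end{Lemma}

\begin{proof}
Write $F_M$ as a directed colimit of functors $H_{A_{\lambda}}$.  Then
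$j$ is the colimit of a compatible family of morphisms
$u_{\lambda} : A \to A_{\lambda}$, defined for large $\lambda$, and
$\alpha$ factors through each of them.  If $\alpha$ is a partial cover,
then all the $u_{\lambda}$ are sections, so $j$ is a pure monomorphism.

Conversely, let $j$ be a pure monomorphism, and let $\alpha = fu$ with
$u : A \to A'$ in $\sC$.  Form the pushout
\[
  \xymatrix{
    H_A \ar[r]^{j} \ar[d]_{H_u} & F_M \ar[d]^{w} \\
    H_{A'} \ar[r] & P.
  }
\]
The functor $P$ is an extension of the flat functors $H_{A'}$ and
$F_M/H_A$, so it is flat.  The morphism $P \to H_M$ induced by $\pi$ and
$H_f$ therefore has the form $\pi w'$.  Then $\pi w'w = \pi$, so $w'w$ is
an automorphism and $w$ is a section.  Thus $wj$ is a pure monomorphism.
It factors through $H_u$, so $H_u$ is a pure monomorphism too.  The
cokernel of $H_u$ is finitely presented, so $H_u$ splits and $u$ is a
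section.
\end{proof}

\begin{Lemma}
\label{lem:local}
Let $\alpha : A \to M$ be a partial $\sC$-cover with $\End(A)$ local.
Suppose $\alpha = fu + gi$, where $u : A \to A'$ and $i : A \to B'$ are
in $\sC$ and $i$ is not a section.  Then $u$ is a section.
\end{Lemma}

\begin{proof}
The morphism $A \to A' \oplus B'$ with components $u$ and $i$ is a
section, since $\alpha$ factors through it.  So $ru + r'i = \id_A$ for
some $r$ and $r'$.  As $r'i$ is not invertible and $\End(A)$ is local,
$ru$ is invertible.
\end{proof}

Two general facts on triangles are also needed.  The second is a
triangulated form of Quillen's ``obscure axiom'' for exact categories.

\begin{Lemma}
\label{lem:pullback}
Consider a morphism of distinguished triangles
\[
  \xymatrix{
    K \ar[r]^{m} \ar[d]_{\kappa} & D \ar[r]^{q} \ar[d]^{\varphi}
      & C \ar[r]^{s} \ar@{=}[d] & \Sigma K \ar[d]^{\Sigma(\kappa)} \\
    X \ar[r]_{x} & Y \ar[r]_{y} & C \ar[r]_{d} & \Sigma X.
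  }
\]
If $f : M \to X$ and $g : M \to D$ satisfy $xf = \varphi g$, then there
is an $h : M \to K$ with $\kappa h = f$ and $mh = g$.
\end{Lemma}

\begin{proof}
Since $qg = yxf = 0$, we have $g = mh_0$ for some $h_0$.  Then
$x(f - \kappa h_0) = 0$, so there is a $t$ with
\[
  f - \kappa h_0 = \Sigma^{-1}(d)t = \kappa\Sigma^{-1}(s)t.
\]
Take $h = h_0 + \Sigma^{-1}(s)t$.
\end{proof}

\begin{Lemma}
\label{lem:obscure}
Let $A \xrightarrow{i} B' \xrightarrow{g} D$ be morphisms in $\sE$.  If
the cone of $gi$ is in $\sE$, then so is the cone of $i$.
\end{Lemma}

\begin{proof}
Let $V$ and $U$ be the cones of $i$ and $gi$, and let $W$ be the cone of
the morphism $A \to B' \oplus D$ with components $i$ and $gi$.  An
automorphism of $B' \oplus D$ changes these components to $i$ and $0$, so
$W \cong V \oplus D$.  The octahedral axiom for
$A \to B' \oplus D \to D$ gives a distinguished triangle
$B' \to W \to U \to \Sigma B'$.  Hence $W$ and its summand $V$ are in
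$\sE$.
\end{proof}

The last lemma compares Definition \ref{def:snp} with the assumption made
in \cite{J}.

\begin{Lemma}
\label{lem:snp}
Suppose that $\sC$ is closed under extensions, and let $C$ in $\sC$ have
local endomorphism ring.  If there is a non-zero $s : C \to \Sigma A'$
with $A'$ in $\sC$, then $C$ is strongly non-projective in $\sC$.
\end{Lemma}

\begin{proof}
Given a non-retraction $c : C' \to C$ in $\sC$, form a distinguished
triangle $A' \xrightarrow{m} D \to C' \xrightarrow{sc} \Sigma A'$.  Then
$D$ is in $\sC$, and $s' = \Sigma(m)s$ satisfies $s'c = 0$.  If $s'$ were
zero, then $s = sct$ for some $t : C \to C'$.  But $\id_C - ct$ is
invertible, so this would force $s = 0$.
\end{proof}

\section{Main Theorem}
\label{sec:main}

The only standing assumptions are those of Setup \ref{set:blanket}.

\begin{Theorem}
\label{thm:main}
Let $A$ and $C$ be in $\sC$, and let
\begin{equation}
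\label{equ:AR}
  X \xrightarrow{\;x\;} Y \xrightarrow{\;y\;} C
  \xrightarrow{\;d\;} \Sigma X
\end{equation}
be an Auslander-Reiten triangle in $\sE$.  The following conditions are
equivalent.
\begin{enumerate}
  \item The object $C$ is strongly non-projective in $\sC$, the ring
  $\End(A)$ is local, and there is a partial $\sC$-cover
  $\alpha : A \to X$ such that $x\alpha$ is not a partial $\sC$-cover.

  \item The subcategory $\sC$ has an Auslander-Reiten triangle
  \[
    A \xrightarrow{\;a\;} B \xrightarrow{\;b\;} C
    \xrightarrow{\;\delta\;} \Sigma A.
  \]
\end{enumerate}
In this case, $\alpha$ can be chosen with $\Sigma(\alpha)\delta = d$.
\end{Theorem}

For skeletally small $\sC$, Lemma \ref{lem:flat} expresses the last part
of (i) through flat covers.  Lift $H_x$ to a morphism $F_X \to F_Y$.  The
condition is that some pure monomorphism $H_A \to F_X$ ceases to be a
pure monomorphism when composed with this lift.

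\begin{proof}
(i) $\Rightarrow$ (ii).  Since $x\alpha$ is not a partial cover, it can
be written $x\alpha = \beta i$ with $i : A \to B'$ a non-section in
$\sC$.  Extend this equation to a morphism of distinguished triangles
\begin{equation}
\label{equ:ladder}
  \vcenter{\xymatrix{
    A \ar[r]^{i} \ar[d]_{\alpha} & B' \ar[r]^{p} \ar[d]^{\beta}
      & V \ar[r]^{\varepsilon} \ar[d]^{\gamma}
      & \Sigma A \ar[d]^{\Sigma(\alpha)} \\
    X \ar[r]_{x} & Y \ar[r]_{y} & C \ar[r]_{d} & \Sigma X.
  }}
\end{equation}
The Auslander-Reiten triangle will be found as a direct summand of the
upper row.  This is how its middle term is shown to lie in $\sC$ without
closure under extensions.

\emph{Step 1: $V$ is in $\sE$.}  This step can be skipped if $\sE = \sT$.

The morphism $y\beta$ is not a retraction, so there is a non-zero
$s : C \to \Sigma K$ with $K$ in $\sC$ and $sy\beta = 0$.  By Lemma
\ref{lem:AR}(ii), there is a $\kappa : K \to X$ with
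$\Sigma(\kappa)s = d$.  Complete these data to a morphism of
distinguished triangles, with the notation of Lemma \ref{lem:pullback}.
The object $D$ is in $\sE$.

As $sy\beta = 0$, there is a $\beta_0 : B' \to D$ with
$y\beta = q\beta_0 = y\varphi\beta_0$.  Hence
$\beta = \varphi\beta_0 + xg$ for some $g : B' \to X$, and composing with
$i$ gives
\[
  x(\alpha - gi) = \varphi\beta_0 i.
\]
Lemma \ref{lem:pullback} provides $v : A \to K$ with
$\kappa v = \alpha - gi$ and $mv = \beta_0 i$.  By Lemma \ref{lem:local},
$v$ is a section, so its cone is a direct summand of $K$.  The cone of
$m$ is $C$.  By the octahedral axiom, the cone of $mv = \beta_0 i$ is an
extension of these two objects, so it is in $\sE$.  Lemma
\ref{lem:obscure} now shows that $V$ is in $\sE$.

\emph{Step 2: $\gamma$ is a retraction.}

The partial cover $\alpha$ does not factor through the non-section $i$.
So $d\gamma = \Sigma(\alpha)\varepsilon \neq 0$, and Lemma
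\ref{lem:AR}(i) applies by Step 1.  Choose $\sigma : C \to V$ with
$\gamma\sigma = \id_C$, and put
\[
  \delta = \varepsilon\sigma : C \to \Sigma A.
\]

\emph{Step 3: Let $u : A \to A'$ be in $\sC$.  If
$\Sigma(u)\varepsilon = s\gamma$ for a non-zero $s : C \to \Sigma A'$,
then $u$ is a section.}

By Lemma \ref{lem:AR}(ii), there is an $f : A' \to X$ with
$\Sigma(f)s = d$.  Then
\[
  \Sigma(fu)\varepsilon = \Sigma(f)s\gamma = d\gamma
  = \Sigma(\alpha)\varepsilon.
\]
So $\alpha - fu$ factors through $i$, and $u$ is a section by Lemma
\ref{lem:local}.

\emph{Step 4: We have $\varepsilon = \delta\gamma$, and $\delta c = 0$
for each non-retraction $c : C' \to C$ in $\sC$.}

Take any such $c$; there is at least one, namely $0 \to C$.  The morphism
$(y\beta, c) : B' \oplus C' \to C$ is annihilated by $d$, so it is not a
retraction.  Hence there is a non-zero $s : C \to \Sigma A'$, with $A'$
in $\sC$, such that $sy\beta = 0$ and $sc = 0$.

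Now $s\gamma p = sy\beta = 0$, so $s\gamma = \Sigma(u)\varepsilon$ for
some $u : A \to A'$.  By Step 3, there is an $r$ with $ru = \id_A$.
Therefore $\varepsilon = \Sigma(r)s\gamma$, and composing with $\sigma$
gives $\delta = \Sigma(r)s$.  Both claims follow.

\emph{Step 5: Conclusion.}

Complete $\delta$ to a distinguished triangle
\begin{equation}
\label{equ:relative}
  A \xrightarrow{\;a\;} B \xrightarrow{\;b\;} C
  \xrightarrow{\;\delta\;} \Sigma A.
\end{equation}
By Step 2, we can write $V = C \oplus V_1$ with $\gamma$ the projection,
and then $\varepsilon = (\delta, 0)$ by Step 4.  So the upper row of
\eqref{equ:ladder} is isomorphic to the direct sum of
\eqref{equ:relative} and $0 \to V_1 \to V_1 \to 0$.  In particular, $B$
is a direct summand of $B'$, and hence is in $\sC$.

We have $\Sigma(\alpha)\delta = d\gamma\sigma = d$, so $\delta \neq 0$.
By Step 4, each non-retraction $C' \to C$ in $\sC$ factors through $b$.
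Finally, suppose that $u : A \to A'$ in $\sC$ does not factor through
$a$.  Then $s = \Sigma(u)\delta$ is non-zero and
$\Sigma(u)\varepsilon = s\gamma$, so $u$ is a section by Step 3.  Thus
\eqref{equ:relative} is an Auslander-Reiten triangle in $\sC$.

(ii) $\Rightarrow$ (i).  By Lemma \ref{lem:AR}(i), the ring $\End(A)$ is
local, and $s = \delta$ shows that $C$ is strongly non-projective.  Lemma
\ref{lem:AR}(ii) gives $\alpha : A \to X$ with
$\Sigma(\alpha)\delta = d$.

If $\alpha = fu$ with $u$ in $\sC$, then $\Sigma(u)\delta \neq 0$, so $u$
is a section.  Hence $\alpha$ is a partial cover.  On the other hand,
$x\alpha\Sigma^{-1}(\delta) = x\Sigma^{-1}(d) = 0$, so $x\alpha$ factors
through the non-section $a$.
\end{proof}

When covers exist, they both decide the existence of the triangle and
compute it.  Recall that $\sC$ is Krull-Schmidt if each of its objects is
a finite direct sum of objects with local endomorphism rings.

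\begin{Theorem}
\label{thm:covers}
Suppose that $\sC$ is Krull-Schmidt, and let \eqref{equ:AR} be an
Auslander-Reiten triangle in $\sE$ with $C$ in $\sC$.  Let
$\xi : X_{\sC} \to X$ and $\eta : Y_{\sC} \to Y$ be $\sC$-covers, and let
$x_{\sC}$ be any morphism with $\eta x_{\sC} = x\xi$.  The following
conditions are equivalent.
\begin{enumerate}
  \item The subcategory $\sC$ has an Auslander-Reiten triangle ending in
  $C$.

  \item The object $C$ is strongly non-projective in $\sC$, and
  $x_{\sC}$ is not a section.

  \item There is a distinguished triangle
  \[
    X_{\sC} \xrightarrow{\;x_{\sC}\;} Y_{\sC} \xrightarrow{\;y\eta\;} C
    \longrightarrow \Sigma X_{\sC}.
  \]

  \item The cone of $y\eta$ is isomorphic to $\Sigma X_{\sC}$.
\end{enumerate}
In this case, the triangle in \textup{(iii)} is isomorphic to the direct
sum of the triangle in \textup{(i)} and a triangle
$A_1 \xrightarrow{\id} A_1 \to 0 \to \Sigma A_1$.
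\end{Theorem}

\begin{proof}
(ii) $\Rightarrow$ (i).  The quotient of $\sC$ by its radical is a
semisimple abelian category, and a morphism of $\sC$ is a section if and
only if it becomes a monomorphism there.  So the image of $x_{\sC}$ in
the quotient has a non-zero kernel.  Lifting the inclusion of a simple
subobject of this kernel gives a section $j : A \to X_{\sC}$ such that
$\End(A)$ is local and $x_{\sC}j$ is not a section.  By Lemma
\ref{lem:summand}, $\alpha = \xi j$ is a partial cover, while
$x\alpha = \eta x_{\sC} j$ is not.  Apply Theorem \ref{thm:main}.

(i) $\Rightarrow$ (iii).  Let \eqref{equ:relative} be an Auslander-Reiten
triangle in $\sC$.  By Theorem \ref{thm:main}, there is a partial cover
$\alpha$ with $\Sigma(\alpha)\delta = d$.  By Lemma \ref{lem:summand}, we
can write $X_{\sC} = A \oplus A_1$ so that $\xi$ restricts to $\alpha$ on
$A$.  Add $A_1 \xrightarrow{\id} A_1 \to 0 \to \Sigma A_1$ to
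\eqref{equ:relative}.  This gives the upper row in a morphism of
distinguished triangles
\[
  \xymatrix{
    X_{\sC} \ar[r]^-{m} \ar[d]_{\xi}
      & B \oplus A_1 \ar[r]^-{q} \ar[d]^{\varphi}
      & C \ar[r] \ar@{=}[d] & \Sigma X_{\sC} \ar[d]^{\Sigma(\xi)} \\
    X \ar[r]_{x} & Y \ar[r]_{y} & C \ar[r]_{d} & \Sigma X.
  }
\]
We show that $\varphi$ is a $\sC$-cover.

Let $g : M \to Y$ be given with $M$ in $\sC$.  Then $yg$ is not a
retraction, so $yg = qg_1$ for some $g_1$.  Hence $g - \varphi g_1$
factors through $x$.  Since $\xi$ is a precover, it factors through
$x\xi = \varphi m$.  Thus $\varphi$ is a precover.

Suppose $\varphi e = \varphi$.  Lemma \ref{lem:pullback}, with $f = 0$
and $g = e - \id$, gives $e = \id + mh$ with $\xi h = 0$.  Then
$\xi(\id + hm) = \xi$, so $\id + hm$ is invertible.  Hence $e$ is
invertible, with inverse $\id - m(\id + hm)^{-1}h$.

Covers are unique up to isomorphism, so we may assume $\eta = \varphi$.
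Then $y\eta = q$ and $\varphi(x_{\sC} - m) = 0$.  Lemma
\ref{lem:pullback} gives $x_{\sC} = m(\id + h')$ with $\xi h' = 0$, and
$\id + h'$ is an automorphism because $\xi$ is a cover.  This proves
(iii) and the last statement of the theorem.

(iii) $\Rightarrow$ (ii).  The connecting morphism in (iii) is non-zero,
since $y\eta$ is not a retraction.  So $x_{\sC}$ is not a section.  Each
non-retraction $C' \to C$ in $\sC$ factors through $y$, hence through
$y\eta$, and is therefore annihilated by the connecting morphism.  So $C$
is strongly non-projective.

(iii) $\Rightarrow$ (iv) is clear.

(iv) $\Rightarrow$ (i).  There is a distinguished triangle
$K \xrightarrow{m} Y_{\sC} \xrightarrow{y\eta} C \to \Sigma K$ with
$K \cong X_{\sC}$.  Complete $\eta$ and $\id_C$ to a morphism
$(\kappa, \eta, \id_C)$ from this triangle to \eqref{equ:AR}.  If
$f : M \to X$ has $M$ in $\sC$, then $xf$ factors through $\eta$, so $f$
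factors through $\kappa$ by Lemma \ref{lem:pullback}.

In particular, $\xi = \kappa j$ for some $j : X_{\sC} \to K$.  By Lemma
\ref{lem:summand}, $\xi$ is a partial cover, so $j$ is a section.  A
section between isomorphic objects of a Krull-Schmidt category is
invertible, so $\kappa$ is a cover.  Thus (iii) holds with $\kappa$ and
$m$ in place of $\xi$ and $x_{\sC}$, and (i) follows from the
implications already proved.
\end{proof}

If $\sT$ also has an Auslander-Reiten triangle starting in $A$, then
strong non-projectivity can be traded for an approximation condition,
whether or not covers exist.

\begin{Corollary}
\label{cor:envelopes}
Let $A$ and $C$ be in $\sC$, and let \eqref{equ:AR} and
$A \to Y' \to Z \xrightarrow{d'} \Sigma A$ be Auslander-Reiten triangles
in $\sT$.  Then $\sC$ has an Auslander-Reiten triangle
$A \to B \to C \to \Sigma A$ if and only if both of the following exist:
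\begin{enumerate}
  \item a partial $\sC$-envelope $\zeta : Z \to C$;

  \item a partial $\sC$-cover $\alpha : A \to X$ such that $x\alpha$ is
  not a partial $\sC$-cover.
\end{enumerate}
\end{Corollary}

\begin{proof}
Suppose that the triangle exists, with connecting morphism $\delta$.
Theorem \ref{thm:main} gives $\alpha$.  Lemma \ref{lem:AR}(iii), applied
to $\Sigma^{-1}(\delta)$, gives $\zeta : Z \to C$ with
$\delta\zeta = d'$.  If $\zeta$ factors through $c : C' \to C$ in $\sC$,
then $\delta c \neq 0$, so $c$ is a retraction.  Hence $\zeta$ is a
partial envelope.

Conversely, suppose that $\zeta$ and $\alpha$ exist.  Complete a
non-retraction $c$ in $\sC$ to a distinguished triangle
$K \to C' \xrightarrow{c} C \xrightarrow{e} \Sigma K$.  As $\zeta$ does
not factor through $c$, we have $e\zeta \neq 0$.  Lemma \ref{lem:AR}(ii)
gives $f : K \to A$ with $\Sigma(f)e\zeta = d'$.  So $\Sigma(f)e$ is a
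non-zero morphism $C \to \Sigma A$ which annihilates $c$, and $C$ is
strongly non-projective.  The ring $\End(A)$ is local by Lemma
\ref{lem:AR}(i), so Theorem \ref{thm:main} applies.
\end{proof}

The condition on $\alpha$ has a meaning of its own, even when the end
term of the given triangle is outside $\sC$.  A morphism $a : A \to B$ in
$\sC$ is \emph{minimal left almost split in $\sC$} if the morphisms
$A \to A'$ of $\sC$ which factor through it are exactly the non-sections,
and $ea = a$ implies that $e$ is invertible.

\begin{Proposition}
\label{pro:cones}
Let $a : A \to B$ be minimal left almost split in $\sC$, with cone $V$.
Let $X \xrightarrow{x} Y \to Z \xrightarrow{d} \Sigma X$ be any
Auslander-Reiten triangle in $\sT$.  Then $Z$ is a direct summand of $V$
if and only if there is a partial $\sC$-cover $\alpha : A \to X$ such
that $x\alpha$ is not a partial $\sC$-cover.
\end{Proposition}

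\begin{proof}
Let $A \xrightarrow{a} B \xrightarrow{p} V \xrightarrow{\varepsilon}
\Sigma A$ be distinguished.  A morphism $f : A \to M$ fails to be a
partial cover precisely when it factors through $a$, that is, when
$\Sigma(f)\varepsilon = 0$.  So the condition on $\alpha$ says that
$\Sigma(\alpha)\varepsilon = d\gamma \neq 0$ for some $\gamma : V \to Z$.
Such a $\gamma$ is a retraction by Lemma \ref{lem:AR}(i).

Conversely, let $\gamma : V \to Z$ be a retraction.  Then $\gamma p$ is
not a retraction: if $\gamma p\sigma = \id_Z$, then
$e = \id_B - \sigma\gamma p$ satisfies $ea = a$ and $e\sigma = 0$,
contradicting minimality.  Hence $d\gamma p = 0$, and the non-zero
morphism $d\gamma$ has the form $\Sigma(\alpha)\varepsilon$.
\end{proof}

Now we specialize to subcategories closed under extensions.  The next
result contains \cite[thm.\ 3.1]{J}, since finite dimensional $\Hom$
spaces imply its condition (a).  The passage from covers to triangles
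uses the familiar argument of Wakamatsu's Lemma, and has counterparts in
\cite{LNP} and \cite[sec.\ 5]{INP}.

\begin{Corollary}
\label{cor:extension_closed}
Suppose that $\sC$ is closed under extensions.  Let \eqref{equ:AR} be an
Auslander-Reiten triangle in $\sT$, where $C$ is in $\sC$ and
$\Hom(C,\Sigma A') \neq 0$ for some $A'$ in $\sC$.  If there is a
$\sC$-cover $A \to X$, then $\sC$ has an Auslander-Reiten triangle
$A \to B \to C \to \Sigma A$.

The converse holds under either of the following conditions.
\begin{itemize}
  \item[\textup{(a)}] For each $A'$ in $\sC$, the $\End(C)$-module
  $\Hom(C,\Sigma A')$ is noetherian.

  \item[\textup{(b)}] All set indexed coproducts of copies of $C$ exist
  in $\sT$ and belong to $\sC$.
\end{itemize}
\end{Corollary}

\begin{proof}
Let $\alpha : A \to X$ be a cover.  It is a partial cover by Lemma
\ref{lem:summand}, and it is non-zero by Lemma \ref{lem:AR}(ii).  The
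cone of any $t : \Sigma^{-1}C \to A$ is in $\sC$.  If $\alpha t = 0$,
then $\alpha$ factors through the morphism from $A$ to this cone, which
is therefore a section; this forces $t = 0$.  Thus
\begin{equation}
\label{equ:injective}
  \Hom(\Sigma^{-1}C,\alpha) \text{ is injective.}
\end{equation}
By Lemma \ref{lem:AR}(iii), there is a $t_0$ with
$\alpha t_0 = \Sigma^{-1}(d)$.  As $x\alpha t_0 = 0$, the morphism
$x\alpha$ factors through the morphism from $A$ to the cone of $t_0$.
This is a non-section in $\sC$ because $t_0 \neq 0$.  So $x\alpha$ is not
a partial cover.

Next, let $e$ in $\End(A)$ satisfy $et_0 \neq 0$, and form a
distinguished triangle
$K \xrightarrow{\ell} A \xrightarrow{e} A \to \Sigma K$.  If
$\alpha\ell \neq 0$, then $\alpha\ell t = \Sigma^{-1}(d)$ for some $t$ by
Lemma \ref{lem:AR}(iii).  Then $\ell t = t_0$ by \eqref{equ:injective},
contradicting $et_0 \neq 0$.  So $\alpha\ell = 0$; hence $\alpha$ factors
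through $e$, and $e$ is a section.  The non-sections in $\End(A)$ are
therefore exactly the $e$ with $et_0 = 0$.  They are closed under
addition, so $\End(A)$ is local.  Lemma \ref{lem:snp} and Theorem
\ref{thm:main} now give the triangle.

For the converse, Theorem \ref{thm:main} provides a partial cover
$\alpha : A \to X$ and a morphism $t_0 = \Sigma^{-1}(\delta)$ with
$\alpha t_0 = \Sigma^{-1}(d)$.  If $\alpha e = \alpha$, then $e$ is a
section, hence invertible since $\End(A)$ is local.  It remains to factor
a given $f : A' \to X$, with $A'$ in $\sC$, through $\alpha$.

Let $N$ be the $\End(C)$-module of morphisms
$\Sigma^{-1}C \to A \oplus A'$ annihilated by $(\alpha,f)$.  Choose
generators of $N$ indexed by a set $J$, which is taken finite in case
(a).  They define the first morphism of a distinguished triangle
\[
  \Sigma^{-1}C^{(J)} \longrightarrow A \oplus A'
  \xrightarrow{\;(u,u')\;} W \longrightarrow C^{(J)},
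\]
and $W$ is in $\sC$.  Since $(\alpha,f)$ factors through $(u,u')$, the
morphism $u$ is a section, say $ru = \id_A$.  Put $g = ru'$.  Then
$(\id_A,g) = r(u,u')$ annihilates $N$.

If $f \neq \alpha g$, then Lemma \ref{lem:AR}(iii) gives a $t$ with
$(f - \alpha g)t = \alpha t_0$.  The morphism with components $-gt - t_0$
and $t$ then lies in $N$.  But $(\id_A,g)$ sends it to $-t_0 \neq 0$, a
contradiction.  Hence $f = \alpha g$.
\end{proof}

Passing to the opposite category dualizes all these results.  For the
main theorem, this gives the following.

\begin{Theorem}
Let $A$ and $C$ be in $\sC$, and let
$A \to Y \xrightarrow{y} Z \to \Sigma A$ be an Auslander-Reiten triangle
in $\sE$.  The following conditions are equivalent.
\begin{enumerate}
  \item The object $A$ is strongly non-injective in $\sC$, the ring
  $\End(C)$ is local, and there is a partial $\sC$-envelope
  $\zeta : Z \to C$ such that $\zeta y$ is not a partial $\sC$-envelope.

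  \item The subcategory $\sC$ has an Auslander-Reiten triangle
  $A \to B \to C \to \Sigma A$.
\end{enumerate}
\end{Theorem}

\section{Auslander-Reiten sequences in subcategories of modules}
\label{sec:modules}

\begin{Setup}
Let $\Lambda$ be a finite dimensional algebra over a field $k$.  Take
$\sT = \Db(\fg\,\Lambda)$, and let $\sE = \fg\,\Lambda$ be the category
of finite dimensional modules, viewed inside $\sT$.
\end{Setup}

Distinguished triangles with terms in $\sE$ correspond to short exact
sequences.  Under this correspondence, Auslander-Reiten triangles in
$\sC$ are Auslander-Reiten sequences in $\sC$.

If $\sC$ is closed under quotient modules, then each module $M$ has a
largest submodule $tM$ belonging to $\sC$.  For instance, if $\sC$
consists of the modules generated by a module $G$, then $tM$ is the trace
of $G$ in $M$.

\begin{Theorem}
\label{thm:modules}
Let $0 \to X \to Y \to C \to 0$ be an Auslander-Reiten sequence in
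$\fg\,\Lambda$ with $C$ in $\sC$, and suppose that $X$ and $Y$ have
$\sC$-covers.  Then $\sC$ has an Auslander-Reiten sequence ending in $C$
if and only if the induced sequence
\[
  0 \longrightarrow X_{\sC} \longrightarrow Y_{\sC}
  \longrightarrow C \longrightarrow 0
\]
is exact.  In this case, it is the direct sum of the Auslander-Reiten
sequence in $\sC$ and a sequence
$0 \to A_1 \xrightarrow{\id} A_1 \to 0 \to 0$.

If $\sC$ is closed under quotient modules, then the covers always exist,
and the condition is the exactness of $0 \to tX \to tY \to C \to 0$.
\end{Theorem}

\begin{proof}
The category $\sC$ is Krull-Schmidt, so the first part follows from
Theorem \ref{thm:covers}.  If $\sC$ is closed under quotients, then every
homomorphism from a module in $\sC$ to $M$ has image in $tM$.  So the
inclusion $tM \to M$ is a precover, and it is a cover because it is
injective.
\end{proof}

For torsion classes, and for the modules over a factor algebra of
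$\Lambda$, it is classical that relative Auslander-Reiten sequences can
be computed with the functor $t$; compare \cite{Hoshino} and \cite{AR5}.
Theorem \ref{thm:modules} treats all quotient closed subcategories at
once, and decides which modules are end terms.

The paper ends with examples showing why the criterion of \cite{J} had to
be changed.  The algebras are hereditary, so their Auslander-Reiten
sequences are Auslander-Reiten triangles in $\sT$ by
\cite[sec.\ I.4]{Happel}.  Hence all assumptions of \cite[thm.\ 3.1]{J}
hold, except for closure under extensions.

\begin{Example}
\label{exa:Kronecker}
Consider representations of the Kronecker quiver $1 \rightrightarrows 2$.
Let $P$, $C$, $I$, and $X$ be the indecomposables with dimension vectors
$(0,1)$, $(1,0)$, $(2,1)$, and $(3,2)$.  Let $M$ have dimension vector
$(1,1)$, with the arrows acting by $1$ and $0$.  There is an
Auslander-Reiten sequence
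\[
  0 \longrightarrow X \longrightarrow I^2 \longrightarrow C
  \longrightarrow 0.
\]
The following table gives the dimension of $\Hom(U,V)$.
\[
  \begin{array}{c|ccccc}
          & U = P & U = M & U = X & U = I & U = C \\ \hline
    V = X & 2 & 1 & 1 & 0 & 0 \\
    V = I & 1 & 1 & 2 & 1 & 0
  \end{array}
\]
The only non-zero proper quotient of $M$ is $C$, so non-zero
homomorphisms from $M$ to $X$ or $I$ are injective.  This determines the
covers below.
\begin{enumerate}
  \item \emph{The first term need not be the cover of $X$.}  Let
  $\sC = \add(P \oplus M \oplus C)$.  This is the category of
  representations on which the second arrow vanishes, and it has the
  Auslander-Reiten sequence $0 \to P \to M \to C \to 0$.  The covers form
  the exact sequence
  \[
    0 \longrightarrow P \oplus M \longrightarrow M^2
    \longrightarrow C \longrightarrow 0.
  \]
  So $A_1 = M$, and there is no cover $P \to X$.

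  \item \emph{A cover of $X$ is not enough.}  Let
  $\sC = \add(X \oplus C)$.  Then $X$ is its own cover, and $C$ is
  strongly non-projective by means of the connecting morphism
  $C \to \Sigma X$.  But $x_{\sC} : X \to X^4$ is non-zero, hence a
  section.  By Theorem \ref{thm:covers}, no Auslander-Reiten sequence in
  $\sC$ ends in $C$.

  \item \emph{Strong non-projectivity cannot be weakened to the
  assumption of \cite{J}.}  Let
  $\sC = \add(P \oplus M \oplus I \oplus C)$.  Then
  $\Ext^1(C,P) \neq 0$, and $x_{\sC} : P \oplus M \to I^2$ is not a
  section.  But the kernel of $I^2 \to C$ is $X \not\cong P \oplus M$.
  Again, no Auslander-Reiten sequence in $\sC$ ends in $C$.
\end{enumerate}
\end{Example}

\begin{Example}
\emph{The object $X$ need not have a precover.}  Let $k$ be infinite, and
take the quiver with three arrows from $1$ to $2$.  For $\lambda$ in $k$,
let $R_{\lambda}$ have dimension vector $(1,1)$, with the arrows acting
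by $1$, $\lambda$, $0$.  Let $R$ have dimension vector $(2,2)$, with the
arrows acting by the identity, a non-zero nilpotent matrix, and $0$.  Let
$\sC$ be the additive closure of $R$ and all the $R_{\lambda}$.

The non-split sequence $0 \to R_0 \to R \to R_0 \to 0$ is an
Auslander-Reiten sequence for the Kronecker quiver formed by the first
two arrows.  Hence it is an Auslander-Reiten sequence in $\sC$.

Let $X$ be the Auslander-Reiten translate of $R_0$ over $\Lambda$.  The
Euler form gives
\[
  \dim_k \Hom(R_0,R_{\lambda}) - \dim_k \Ext^1(R_0,R_{\lambda}) = -1,
\]
so
\[
  \Hom(R_{\lambda},X) \cong \Hom_k(\Ext^1(R_0,R_{\lambda}),k) \neq 0
\]
for every $\lambda$.  But a given object of $\sC$ receives non-zero
homomorphisms from only finitely many $R_{\lambda}$.  So $X$ has no
$\sC$-precover, and the partial covers in Theorem \ref{thm:main} cannot
be replaced by direct summands of $\sC$-covers.
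\end{Example}

\end{document}
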